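# On arbitrary runs of the minimal model program for the moduli space of stable pointed curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Codogni, Tasin and Viviani proved that the first two steps of the minimal model program for $\overline M_{g,n}$ are modular. We prove, in characteristic zero, that every run of the $(K+\psi)$-minimal model program is modular up to and including the step that contracts the nonseparating elliptic bridges. For $\overline M_g$, there are runs in which this covers at least $(1+o(1))g^4/2880$ steps. In genus one it covers all the steps of all the runs. The curves that appear have nodes and elliptic $m$-fold points with $m\le5$.

## Introduction

Codogni, Tasin and Viviani [CTV23] ask whether the steps of a minimal model program (MMP) of a moduli space are again moduli spaces. We study the following instance of their problem.

**Question.** Run the $(K+\psi)$-MMP of $\overline M_{g,n}$, choosing the extremal rays at will. For how long does one obtain moduli spaces of curves?

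Here $K=13\lambda-2\delta+\psi$ is the canonical class of the stack, so for $n=0$ this is the $K$-MMP.

### The first two steps

The main results of [CTV23] cover two steps. The first is the contraction $\overline M_{g,n}\to\overline M_{g,n}^{\rm ps}$, which replaces elliptic tails by cusps. The second contracts and flips a face spanned by elliptic bridge curves, and it introduces tacnodes.

For $g\geq2$, one of the elliptic bridge curves will play a special role. It is the curve $C(\mathrm{irr})$, obtained by attaching a varying $2$-pointed rational nodal curve, at both points, to a fixed smooth curve of genus $g-2$.

### Elliptic models

To follow a run for an unbounded number of steps, we look for a class of moduli spaces that the MMP preserves. An elliptic $m$-fold point is *separating* if the normalisation at that point has $m$ connected components. Let $\mathcal E=\mathcal E_{g,n}$ be the stack of $n$-pointed curves of genus $g$ with ample log canonical bundle whose singularities are nodes, tacnodes or separating elliptic points.

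**Definition.** An *elliptic model* is a nonempty open substack $\mathcal X\subseteq\mathcal E$, with a projective good moduli space $X$, such that:

1. the elliptic points of the curves in $\mathcal X$ are separating and have at most five branches;
2. $K+\psi$ descends to a $\mathbb Q$-line bundle on $X$.

For example, $\overline{\mathcal M}_{g,n}$ and $\overline{\mathcal M}^{\rm ps}_{g,n}$ are elliptic models. We will see that the general member of $C(\mathrm{irr})$ lies in every elliptic model, so it defines a curve $C(\mathrm{irr})\subset X$.

### Main results

We work in characteristic zero, with $g\ge1$, $2g-2+n>0$ and $(g,n)\neq(1,1),(2,0)$.

**Theorem A.** *Let $\mathcal X\to X$ be an elliptic model. Let $f\colon X\to Z$ be a contraction onto a projective variety such that $-(K+\psi)$ is $f$-ample.*

1. *$Z$ is the good moduli space of an open substack $\mathcal Z\subseteq\mathcal E$ containing $\mathcal X$. The elliptic points of the curves in $\mathcal Z$ have at most five branches. Nonseparating tacnodes appear in $\mathcal Z$ if and only if $g\geq 2$ and $f$ contracts $C(\mathrm{irr})$.*
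2. *If $f$ is birational, then for every $\mathbb Q$-line bundle $M$ on $X$ the variety $X^+_M=\operatorname{Proj}_Z\bigoplus_l f_*M^{\otimes l}$ is the good moduli space of an open substack of $\mathcal Z$.*
3. *If $f$ is birational and does not contract $C(\mathrm{irr})$, then $X^+_{K+\psi}$ is again an elliptic model.*

For $X=\overline M^{\rm ps}_{g,n}$, parts (1) and (2) recover the modularity of the contractions and flips of [CTV23] in characteristic zero. Part (3) allows us to iterate.

A *step* of the $N$-MMP replaces $X$ by $X_N^+$, where $f$ is any nontrivial birational contraction, of a ray or of a face, with $-N$ relatively ample. A *run* starts from $\overline M_{g,n}$ and continues until $N$ is nef or a contraction of fibre type is chosen. We call a step *modular* if $Z$ and $X^+_N$ are good moduli spaces of open substacks of $\mathcal E$. Set $\theta=12\lambda-\delta_{\rm irr}$, a nef class on $\overline M_{g,n}$.

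**Theorem B.**

1. *If $g=1$, every run of the $(K+\psi)$-MMP terminates and all its steps are modular. If it ends with a fibration, the base is modular too.*
2. *If $g\ge2$, every run of the $(K+\psi)$-MMP contracts $C(\mathrm{irr})$ after finitely many steps. All the steps up to and including that one are modular.*
3. *For every rational $\tau\geq 7/2$, every run of the $(K+\psi+\tau\theta)$-MMP terminates and all its steps are modular.*

The last result shows that these runs can be long, and that the bound of five branches is attained.

**Theorem C.** *Let $n=0$ and $g\geq 11$. Any run of the $(K+4\theta)$-MMP by extremal rays is the beginning of a run of the $K$-MMP. Its last model contains curves with elliptic $5$-fold points. Its length is at least the number of partitions of $g-1$ into five parts $\ge2$, which is asymptotic to $g^4/2880$.*

In Section 1 we identify the limits in $\mathcal E$ of a family of curves with the packings of its dual metric graph by disjoint balls. In Section 2 we define $\mathcal Z$ and derive inequalities from ampleness on $X$. In Section 3 these inequalities turn the choice of a limit into a convex minimisation problem, and this yields a good moduli space for $\mathcal Z$. In Section 4 we identify that space with $Z$. The three theorems are deduced in Section 5.

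### Relation with earlier work

The contractions of [CTV23] are studied further in [CTV21], and Gori [Gor25] gives modular descriptions of the partial $\mathbb Q$-factorialisations of $\overline M_{g,n}(7/10)$. These spaces involve at worst tacnodes. The Hassett–Keel program [HH09, HH13, AFS17] follows one particular run; see [TV26, GMP26] for recent work in that direction.

In genus one, Smyth [Smy11a, Smy11b] introduced moduli of curves with elliptic $m$-fold points and realised them in one particular log MMP. The open substacks of $\mathcal E_{1,n}$ with a proper good moduli space are classified in [BKN23, BDP26], and many of them are not projective.

We borrow several ideas. The description of one elliptic point by a circle on a tropical curve comes from [Smy11a, RSW19], and related contractions in higher genus are in [Boz21]. The weights in Proposition 1.5 agree with the characters computed in [AFS16]. The principle that semistable limits minimise a degree comes from geometric invariant theory; see [WX14].

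### Open questions

For $g\ge2$ we do not treat the steps after the flip of $C(\mathrm{irr})$. The Hassett–Keel flip at $\alpha=2/3$ [AFS17] is one of them. It introduces ramphoid cusps, so a continuation needs a larger stack than $\mathcal E$. We also do not treat positive characteristic, or the $K$-negative rays that are not $(K+\psi)$-negative.

## Notation and background

The base field $k$ is algebraically closed of characteristic zero. Curves are reduced, connected and projective, with distinct smooth marked points, and $\omega^{\log}=\omega(\sum p_i)$.

The *genus* of a singularity with $m$ branches is $\delta-m+1$. The only Gorenstein singularity of genus zero is the node. Those of genus one are the *elliptic $m$-fold points*: the cusp, the tacnode, and $m\geq3$ general lines through the origin of $\mathbb A^{m-1}$ [Smy11a, App. A]. At such a point, a section of $\omega$ is a generator if and only if it has a double pole on one, equivalently every, branch.

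A *type* is a pair $A=(h,I)\ne(0,\emptyset),(g,[n])$, with genus $0\le h\le g$ and $I\subseteq[n]$. Its complement is $A^c=(g-h,I^c)$. Types with disjoint sets of markings can be added. We write $i$ for $(0,\{i\})$, and we set $\delta_A=\delta_{A^c}$ and $\delta_i=-\psi_i$. A *partition* is an unordered list $\alpha=(A_1,\dots,A_m)$ of types with sum $(g-1,[n])$. A separating elliptic point determines a partition.

On $\overline{\mathcal M}_{h,m}$ put $\delta_{\rm sep}=\delta-\delta_{\rm irr}$. The Hodge bundle is nef, and $\kappa=\langle\omega^{\log},\omega^{\log}\rangle=\theta-\delta_{\rm sep}+\psi$ is ample. With sums taken over boundary divisors, we have [ACG11]

$$
\begin{aligned}
h=0:&\quad \psi_i+\psi_j=\textstyle\sum_{i\in J,\,j\notin J}\delta_{0,J};\\
h=1:&\quad \theta=0,\qquad \psi_j=\lambda+\textstyle\sum_{j\in J}\delta_{0,J};\\
h=2:&\quad \theta=2\lambda+2\textstyle\sum\delta_{1,J}.
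\end{aligned}\tag{0.1}
$$

Every class on $\overline{\mathcal M}_{g,n}$ can be written as

$$M=t\theta-s\lambda-\sum_{\{A,A^c\}}b_A\delta_A .\tag{0.2}$$

For $D:=K+\psi$ we take $t=2$, $s=11$ and all $b_A=2$.

**Fact 0.1** ([GKM02, Thms. 2.1, 2.2 and §6]). Attach fixed curves to a varying $4$-pointed rational curve. The degree of $M$ on the resulting family is:

- (a) $b_A$, if we attach a tail of type $A=(h,I)$, with $h\le g-2$, and one curve at the other three points;
- (b) $2t-b_{(h,I)}$, if we attach two curves at two points each, one of them of genus $h-1$ with markings $I$, where $0<h<g$;
- (c) $b_A+b_{A'}-b_{A+A'}$, if we attach tails of types $A$ and $A'$, and one curve at the other two points.

Moreover, $\theta-2\lambda-2\delta_{\rm sep}$ is nef on $\overline M_h$ for $h\ge2$.

**Fact 0.2** ([AFS17, Thm. 1.2(a)]; see [CTV23, Props. 3.5, 3.9]). Consider a complete one-parameter family in $\overline{\mathcal M}_{h,m}$, with $h\geq2$ and $(h,m)\ne(2,0)$, whose generic fibre has no separating node. If $10\lambda-\delta+\psi-\delta_{1,\emptyset}$ has degree zero, then the only non-isotrivial components are nodally attached elliptic bridges.

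**Fact 0.3** ([AHLH23, Thm. A]). A stack of finite type over $k$ with affine diagonal has a separated good moduli space if and only if it is S-complete and $\Theta$-reductive. These conditions say that, for each DVR $R$ with uniformiser $\pi$, maps to the stack extend over the closed point of

$$\overline{\rm ST}_R=[\operatorname{Spec}(R[y,y']/(yy'-\pi))/\mathbb G_m]\quad\text{and of}\quad\Theta_R=[\operatorname{Spec}R[y]/\mathbb G_m].$$

If the good moduli space is proper, the stack satisfies the existence part of the valuative criterion.

## 1. The stack of curves with elliptic singularities

In this section we list all the limits in $\mathcal E$ of a one-parameter family and compare line bundles on them. The generic fibre may be singular.

### 1.1. Skeleta and models

Let $R=k'[[\pi]]$, with $k'\supseteq k$ algebraically closed. Let $\mathbb K$ be its fraction field, with $\log|\pi|=-1$. We adjoin roots of $\pi$ whenever needed. A *model* of a curve $C/\mathbb K$ is a flat projective extension $\mathcal C/R$ with reduced special fibre $\mathcal C_0$. We use two standard facts about the Berkovich curve $C^{\rm an}$.

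**(M1)** Models correspond to finite sets $V\subset C^{\rm an}$ of type 2 points meeting every irreducible component. Closed points $x\in\mathcal C_0$ correspond to connected components $U$ of $C^{\rm an}\setminus V$, and branches of $x$ correspond to ends of $U$. The genus of $x$ equals the genus of $U$, defined as $b_1(U)$ plus the genera of the type 2 points and singular points in $U$.

For smooth $C$, see [BL85, FT23]. For singular $C$, intersect $\mathcal O_C$ with the structure sheaf of the corresponding model of the normalisation. The quotient of the two structure sheaves is $R$-flat, so $\delta$-invariants add, and the formula follows from the smooth case.

Suppose that $C$ has only nodes and elliptic points and that $\omega^{\log}_C$ is ample. Mark the normalisation at the preimages of the marked and singular points. Take its minimal skeleton, with an infinite leg for each of these points, and glue the tips of the legs as in $C$. The result is the *skeleton* $\Gamma\subset C^{\rm an}$.

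The tips are its *points at infinity*, and the elliptic ones have genus one. Its *vertices* are the finite points of positive genus or of valence at least three. It has no finite leaf of genus zero. A *bridge* is an edge that disconnects $\Gamma$; each side of a bridge has a type.

**(M2)** A regular pluridifferential $\sigma$ defines a piecewise affine function $\log|\sigma|$ on $\Gamma$, where $|h\,(dz/z)^l|=|h|$ on annuli. It is convex on each edge. For a differential, the slope in a given direction is the pole order of its reduction minus one. So the outgoing slopes at a finite point $v$ add up to $2-2g(v)-\operatorname{val}(v)$ plus the number of zeros retracting to $v$ (cf. [BN16]).

**Definition 1.1.** A *core* $E\subset\Gamma$ is a vertex of genus one, a cycle of points of genus zero, or an elliptic point at infinity. Cores of the first two kinds are *finite*. A core is *separating* if all its outgoing edges are bridges.

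For a finite core, let $d(\cdot,E)$ be the distance to $E$. For an infinite core, choose a generator $\eta$ of $\omega_C$ at $E$, put $d(\cdot,E)=-\log|\eta|$ near $E$, and extend by path length.

The *ball* of radius $r$ is $\mathbb B(E,r)=\{d(\cdot,E)<r\}$. Here $r>0$ for a finite core, with $r=0$ meaning that there is no ball, and $r\in\mathbb R$ for an infinite core. A ball is *separating* if all its ends lie on bridges. It is *admissible* if it has genus one and is either separating or has at most two ends.

Shrinking an admissible ball keeps it admissible and does not increase the number of ends.

**Lemma 1.2.** *Let $V\subset\Gamma$, and let $U$ be a component of $\Gamma\setminus V$ of genus one containing no marked point. The corresponding point $x\in\mathcal C_0$ is Gorenstein if and only if $U$ is a ball $\mathbb B(E,r)$. In that case a generator $\eta$ of $\omega_{\mathcal C/R}$ at $x$ satisfies $\log|\eta|=r-d(\cdot,E)$ on $U$.*

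*Proof.* Let $E$ be the unique core in $U$. Suppose that $\eta$ generates $\omega_{\mathcal C/R}$ at $x$. Then $\eta$ has no zeros on $U$, and $\log|\eta|$ vanishes at each end, with inward slope $1$. Working inwards along the trees forming $U\setminus E$, (M2) gives slope $1$ towards $E$ on every edge. These trees contain no node of $C$, since the slope near a node is $0$. If $E$ is a cycle, $\log|\eta|$ is harmonic along $E$, hence constant. Thus $\log|\eta|=r-d(\cdot,E)$ for some $r$, and $U=\mathbb B(E,r)$.

Conversely, let $U=\mathbb B(E,r)$. Since $x$ has positive genus, some local section $\eta$ of $\omega_{\mathcal C/R}$ reduces to a differential with a pole of order at least two on some branch. Put $\varphi=\log|\eta|-r+d(\cdot,E)$.

By (M2), $\varphi$ is subharmonic at finite points. Near a point at infinity, it is either constant or tends to $-\infty$. It is $\le0$ at every end, and at one end it vanishes with nonnegative inward slope. The maximum principle gives $\varphi\equiv0$. So $\eta$ has no zeros on $U$ and is nonzero on every branch. It therefore generates $\omega_{\mathcal C/R}$ on a punctured neighbourhood of $x$, and also at $x$ by the $S_2$ property. ∎

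**Proposition 1.3.** *The models in $\mathcal E$ of a curve $C\in\mathcal E(\mathbb K)$ correspond to the collections of pairwise disjoint admissible balls with rational radii that include a ball about each elliptic point of $C$. The set $V$ consists of the boundary points of the balls and the vertices outside them.*

*Proof.* Consider a model in $\mathcal E$. If $V\not\subset\Gamma$, an outermost point of $V\setminus\Gamma$ gives a rational component whose normalisation has only one special point. The degree of $\omega^{\log}$ on it is $\le0$, which is impossible. So $V\subset\Gamma$. By Lemma 1.2 the elliptic points give admissible balls. By (M1) the other components of $\Gamma\setminus V$ contain no vertices.

Conversely, start from a collection of balls. By ampleness, no ball contains the whole skeleton of a component of $C$, so $V$ meets every component. The balls give elliptic points. The other components of $\Gamma\setminus V$ are intervals and rays, and they give nodes and smooth marked points. The degree of $\omega^{\log}$ at $v\in V$ is $2g(v)-2+\operatorname{val}(v)$ plus the number of ends of balls at $v$, which is positive. ∎

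We say that a partition *occurs* in a substack of $\mathcal E$ if it is the partition of a separating elliptic point of some curve in that substack.

**Proposition 1.4.**

1. *$\mathcal E$ is a normal irreducible algebraic stack of finite type with affine diagonal. The complement of $\overline{\mathcal M}_{g,n}$ has codimension at least two.*
2. *If a partition occurs in an open substack, so does every partition obtained from it by merging parts.*

*Proof.* The locus $\mathcal E$ is constructible in the stack of log canonically polarised Gorenstein curves, which is of finite type with affine diagonal. Let $\mathcal C_0\in\mathcal E$. By (M1), the singularities of the generic fibre have genus at most one. An elliptic one specialises to an elliptic point $x$, has no more branches than $x$, and is separating if $x$ is. Hence $\mathcal E$ is open.

Smyth's stack $\overline{\mathcal M}_{1,m+1}(m)$ is irreducible [Smy11a] and normal [LP19, Cor. 1.5.15]. It has dimension $m+1$, and the curves in it with an $m$-fold point form a nonempty finite set. There are no local-to-global obstructions to deforming reduced curves, so (1) follows.

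For (2), take a constant family of genus one curves with an $(m-1)$-fold point, where one branch carries two markings and the others carry one. Enlarging the ball gives a model with an $m$-fold point. By symmetry, an $m$-fold point has a deformation merging any two prescribed branches, and this deformation globalises. ∎

### 1.2. Line bundles

A node of $C$ that lies in a ball lies on its core. So separating nodes specialise to separating nodes, and the divisors $\Delta_A$ are Cartier on $\mathcal E$. The classes $\lambda$, $\kappa$, $\delta_A$ and $\theta=\kappa+\sum\delta_A$ are thus line bundles on $\mathcal E$. By Proposition 1.4, every rational divisor class on $\mathcal E$ has the form (0.2).

Given $M$, assign the *weight* $b_A$ to a bridge of type $A$, and the weight $t$ to every other edge. The *slope* of a ball $U$ is

$$\mu_M(U)=\sum_{\text{ends of }U}\text{weight}\;-\;s .$$

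We use the same notation for elliptic points and partitions, so that $\mu_M(\alpha)=\sum b_{A_i}-s$. For a ball with $m$ ends,

$$\mu_D(U)=2m-11.\tag{1.1}$$

Fix a nonzero vector in the fibre of $M$ at $C$, and let $\Phi_M(\mathcal C)$ be its order of vanishing on the model $\mathcal C$.

**Proposition 1.5.** *If one ball grows from radius $r$ to radius $r'$, then $\Phi_M$ increases by $\int_r^{r'}\mu_M(\mathbb B(E,u))\,du$.*

*Proof.* We may assume that no vertex has distance in $(r,r')$ from $E$. Put $a=r'-r$, and let $m$ be the number of ends. Call the two models $\mathcal C$ and $\mathcal C'$, and let $\mathcal C''$ be the model given by $V\cup V'$.

The map $\mathcal C''\to\mathcal C$ contracts only $2$-pointed rational curves, so it preserves $\omega^{\log}$ and $H^0(\omega)$. The map $\mathcal C''\to\mathcal C'$ contracts a connected subcurve $G$ of genus one, which meets the rest in $m$ nodes.

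By Lemma 1.2, the pull-backs of the two log canonical bundles differ by a vertical divisor of multiplicity $a$ along $G$. Their degrees on $G$ are $m$ and $0$. Hence $\Phi_\kappa$ increases by $ma$.

The reduction modulo $\pi$ of the inclusion $H^0(\omega_{\mathcal C''})\subset H^0(\omega_{\mathcal C'})$ has kernel $H^0(\omega_G)$, of dimension one. So the quotient is cyclic. By Lemma 1.2, applied to a global section that generates at the elliptic point, it has length $a$. Hence $\Phi_\lambda$ increases by $a$.

Finally, each end on a bridge of type $A$ lowers $\Phi_{\delta_A}$ by $a$. Indeed, it either shortens a node by $a$, or enlarges by $\pi^{-a}$ the cotangent lattice at a marked point or at a branch of a node of $C$. The formula follows by linearity. ∎

Let $\mathcal E(M)$ be the complement of the stable base locus of $M$.

**Lemma 1.6.** *If $C$ has a model in $\mathcal E(M)$, then its models in $\mathcal E(M)$ are exactly those that minimise $\Phi_M$. In particular, $\mu_M(x)\le0$ for every elliptic point $x$ of a curve in $\mathcal E(M)$.*

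*Proof.* Compute $\Phi_M$ using a section of a multiple of $M$ that is a unit on the given model. Its order on any model is nonnegative, and it is zero only on models in $\mathcal E(M)$. For the last claim, shrink the ball about $x$ in a constant family. ∎

## 2. The ample classes of an elliptic model

From now on we fix an elliptic model $\mathcal X\to X$. In this section we bound the coefficients of its ample classes and define the stack $\mathcal Z$.

A *general smoothing* is a model whose generic fibre maps to the generic point of $\mathcal E$. By Fact 0.3, that generic fibre also has a model in $\mathcal X$, and all the balls of this model are separating. In particular, a stable curve without separating cores lies in $\mathcal X$. This applies to the general member of $C(\mathrm{irr})$.

For $A=(1,I)$, let $\alpha_A$ be the partition $(A^c,(i)_{i\in I})$. We call $A$ *light* if $\alpha_A$ occurs in $\mathcal X$. Types of genus other than one are never light. If $(1,I)$ is light, then $|I|\le4$, and $(1,J)$ is light for all $J\subset I$ by Proposition 1.4(2).

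Let $H$ be an ample class on $X$. The rational map $\mathcal E\dashrightarrow X$ is defined in codimension one, and we extend $H$ to $\mathcal E$ by pull-back. Then $\mathcal E(H)$ contains $\mathcal X$ and the generic point of every divisor.

**Proposition 2.1.** *The coefficients of $H$ in (0.2) can be chosen so that the following hold.*

1. *$\mu_H(\alpha_A)\ge0$ for every $A=(1,I)$, with equality if $A$ is light.*
2. *$b_A\ge0$ for all $A$. If $A$ and $A^c$ have positive genus, then $b_A\le2t$.*
3. *If $A=A_1+\dots+A_l$, and $A^c$ has positive genus and is not light, then $b_A\le\sum b_{A_i}$.*
4. *If $\mu_H(\alpha)<0$, then $\alpha$ occurs in $\mathcal X$.*
5. *If $g\ge2$, then $s\le2t$. This holds for every class $M$ with $\mathcal X\subseteq\mathcal E(M)$.*

*Proof.* For the inequality in (1), apply Lemma 1.6 to the general curve of $\Delta_A$, or to the general smooth curve if $A^c$ is a marking. The equality follows from the last claim of that lemma.

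For (5), a general curve with a nonseparating elliptic bridge lies in $\mathcal X$, and a small ball about the bridge has slope $2t-s$.

For the rest we use the following criterion. Let $C_0$ be a stable curve consisting of a central subcurve of positive genus without separating nodes, together with smooth tails. Take a general smoothing of $C_0$ and a model in $\mathcal X$ of its generic fibre. *If this model has no ball about the central subcurve, then $C_0\in\mathcal E(H)$.* Indeed, a separating ball about a tail cannot enter the central subcurve, so its slope is nonnegative by (1). Hence the stable model also minimises $\Phi_H$, and Lemma 1.6 applies.

The general members of the families (a) and (b) of Fact 0.1 satisfy the criterion, so $H$ has nonnegative degree on these families. This proves (2) for $g\ge3$. For $g\le2$, we make the remaining $b_A$ nonnegative by adding multiples of the relations (0.1). This changes neither slopes nor degrees.

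In (3) we may assume $l=2$, by induction, because subtypes of genus one of a light type are light. Consider the family (c) with tails $A_1,A_2$. Suppose that its general member fails the criterion. Then $A^c$ has genus one, and a refinement of $\alpha_{A^c}$ occurs in $\mathcal X$. So $A^c$ is light, a contradiction. Hence the degree $b_{A_1}+b_{A_2}-b_A$ is nonnegative.

For (4), attach tails of types $\alpha$ to a smooth curve of genus one. The result is not in $\mathcal E(H)$, by Lemma 1.6. So it fails the criterion, and a refinement of $\alpha$ occurs in $\mathcal X$. Now apply Proposition 1.4(2). ∎

Let $f\colon X\to Z$ be as in Theorem A. Let $L$ be the pull-back of a class on $Z$ so ample that $H=L-D$ is ample. We extend $L$ to $\mathcal E$ as $D+H$ and define

$$\mathcal Z:=\mathcal E(L).$$

**Proposition 2.2.**

1. *$\mathcal Z$ contains $\mathcal X$, with complement of codimension at least two, and $\mathcal X\to Z$ extends to $\mathcal Z$.*
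2. *No curve in $\mathcal Z$ has a separating node with a light side. The complement of a marking is not light.*
3. *No partition with a part $(1,\emptyset)$ occurs in $\mathcal Z$.*

*Proof.* Let $\Delta$ be a prime divisor of $\mathcal E$ disjoint from $\mathcal X$. The DVR at its generic point gives a general smoothing of a stable curve. Compare it with a model in $\mathcal X$. Both lie in $\mathcal E(H)$, so they have the same $\Phi_H$. The model in $\mathcal X$ has strictly smaller $\Phi_D$, by (1.1) and $m\le5$. So every section of a multiple of $L$ on $\mathcal X$ extends across $\Delta$ and vanishes on it. This proves (1).

If $A$ is light, then $\mu_L(\alpha_A)=\mu_D(\alpha_A)<0$. By Lemma 1.6, the open substack $\mathcal Z$ misses $\Delta_A$. If $A^c$ were a marking, $\mathcal Z$ would miss the general smooth curve. This proves (2).

Suppose that $((1,\emptyset),A_2,\dots,A_m)$ occurs in $\mathcal Z$. Then $m\ge2$, since $(g,n)\ne(2,0)$. By openness we may assume that the first part is a smooth curve of genus one. In the constant family, shrink the ball about the elliptic point by $1$ and add a ball of radius $1$ about that curve. Then $\Phi_L$ changes by $-\sum_{i\ge2}b_{A_i}(L)<0$, contradicting Lemma 1.6. ∎

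By Lemma 1.6, the limits in $\mathcal Z$ of a general smoothing are the packings that minimise $\sum_E\int_0^{r_E}\mu_L(\mathbb B(E,u))\,du$. This describes $\mathcal Z$ combinatorially in terms of the coefficients of $L$.

## 3. Existence of the good moduli space

This section is devoted to the following result.

**Theorem 3.1.** *The stack $\mathcal Z$ has a separated good moduli space $Y$.*

Fix a curve $C/\mathbb K$ that has a model in $\mathcal Z$, and let $\Gamma$ be its skeleton.

### 3.1. The polyhedron of models

Call a core *good* if it has an admissible ball and none of its outgoing edges is a bridge leading to a side of type $(1,\emptyset)$.

All the balls of a model in $\mathcal Z$ have good cores. For separating balls, this follows from Proposition 2.2(3). The core of a nonseparating admissible ball has either two outgoing edges, which are not bridges, or a single one. In the second case the core has type $(1,\emptyset)$, and the other side does not, since $(g,n)\neq(2,0)$.

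**Lemma 3.2.** *An admissible ball about a good core $E$ meets no other good core $E'$.*

*Proof.* Suppose that it does. The ball has genus one, so $E'$ is a cycle not contained in it. Hence the ball has exactly two ends, both on $E'$.

If $E$ has one outgoing edge, that edge joins $E'$ to a side of type $(1,\emptyset)$, so $E'$ is not good. If $E$ has two outgoing edges, then $E'$ passes through $E$, so $E$ is a cycle and $E'$ is not separating. Thus $E'$ also has exactly two outgoing directions, and they lie on $E$. Then $\Gamma=E\cup E'$ and $(g,n)=(2,0)$, which is excluded. ∎

Let $\Pi$ be the set of vectors $r=(r_E)$, indexed by the good cores, that define disjoint admissible balls. By Lemma 3.2, it is cut out by a closed interval condition on each $r_E$ and by the inequalities

$$r_E+r_{E'}\le d(E,E'):=\inf_\Gamma\big(d(\cdot,E)+d(\cdot,E')\big).$$

So $\Pi$ is a convex polyhedron. Its rational points are models, and they include all the models in $\mathcal Z$.

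The function $\Phi_L$ need not be convex on $\Pi$, because Proposition 2.1(3) can fail for light types. We correct this as follows.

**Lemma 3.3.** *There is a function $\Psi(r)=\sum_E\Psi_E(r_E)$ on $\Pi$ with the following properties.*

1. *$\Psi-\Phi_L$ is a nonnegative combination of the lengths of the uncovered parts of the bridges with a light side.*
2. *Each $\Psi_E$ is convex and piecewise affine. Its derivative strictly increases whenever the boundary of the ball crosses a vertex.*

*In particular, the models in $\mathcal Z$ are the rational minimisers of $\Psi$.*

*Proof.* Start with the weights of $H$. Let $v$ be a vertex of genus zero all of whose edges are bridges, and let $e$ be an edge leading from $v$ to a side of positive genus. Call $(v,e)$ a *violation* if the weight of $e$ exceeds the sum of the other weights at $v$. By Proposition 2.1(3), each violation leads to a light side.

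Repair a violation by lowering the weight of $e$ to that sum. The weights stay nonnegative, and no violation remains at $v$. New violations can arise only at the other endpoint of $e$. They lead to strictly smaller sides, contained in the previous one, which are again light. So the process terminates, and it changes only bridges with a light side.

Add the weights of $D$ to the new weights, and define $\Psi$ by the integral formula of Proposition 1.5, with the coefficient $s$ of $L$. The uncovered lengths in (1) are finite by Proposition 2.2(2), so (1) holds for a suitable additive constant.

An admissible ball can cross a vertex in two ways. The first is that all the edges at the vertex are bridges. Then the contribution of the new weights does not drop, as there are no violations. The second is that one end of type $(1,\emptyset)$ becomes two nonseparating ends. Then it does not drop either, since $b_{1,\emptyset}\le2t$. In both cases $\mu_D$ strictly increases, by (1.1). This proves (2).

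Finally, $\Psi\ge\Phi_L$, with equality on the models in $\mathcal Z$ by Proposition 2.2(2). The last claim follows from Lemma 1.6. ∎

Let $S_l=H^0(C,(\omega^{\log})^{\otimes l})$, with $l$ sufficiently divisible. The model $r$ defines the lattice

$$S_l(r)=\{\sigma\in S_l:\ \|\sigma\|_r\le1\},\qquad \|\sigma\|_r=\max_{v\in V_r}|\sigma|(v).$$

**Lemma 3.4.** *Along a segment or ray in $\Pi$ on which $\Psi$ is constant, every $\Phi_M$ is affine and every $\log\|\sigma\|_r$ is convex.*

*Proof.* By Lemma 3.3(2), no ball crosses a vertex in the interior of the segment. So $\Phi_M$ is affine by Proposition 1.5. The set $V_r$ varies continuously, and each of its points is fixed or moves at constant speed inside an edge. Convexity follows from (M2). ∎

### 3.2. Proof of Theorem 3.1

We check Fact 0.3. Consider a family in $\mathcal Z$ over $\overline{\rm ST}_R\setminus0$ or $\Theta_R\setminus0$. Push forward its log canonical algebra across $0$. The graded pieces of the result $\mathcal A$ are reflexive on a regular surface, hence locally free. Pull $\mathcal A$ back along the arc $y=y'=\pi^{1/2}$, respectively $y=\pi$, after extending $R$ as in §1.1.

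It suffices to show that this pull-back is the log canonical algebra of a model in $\mathcal Z$. In that case $\mathcal A$ is finitely generated by Nakayama's lemma, and $\operatorname{Proj}\mathcal A$ is a flat family with central fibre in $\mathcal Z$. The marked sections extend, because the residue homomorphisms defining them extend to $\mathcal A$ and are surjective along the arc.

**S-completeness.** We are given two models $r,r'$ in $\mathcal Z$. By Lemma 3.3, $\Psi$ is constant on $[r,r']$, and the midpoint $r''$ is a model in $\mathcal Z$.

Choose a basis $e_i$ of $S_l(r)$ such that the $\pi^{a_i}e_i$ form a basis of $S_l(r')$. The pull-back of $\mathcal A_l$ is spanned by the $\pi^{a_i/2}e_i$. By the convexity in Lemma 3.4, it is contained in $S_l(r'')$. The two lattices have the same determinant, because $\Phi_M$ is affine when $M$ is the determinant of the bundle with fibre $S_l$. So they are equal.

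**$\Theta$-reductivity.** We are given a model $r$ in $\mathcal Z$ and a test configuration of $C$ in $\mathcal Z$. The latter gives a model $w$ of the constant family over $\overline{\mathbb K}((y))$. The skeleton $\Gamma^0$ of that family is obtained from $\Gamma$ by collapsing the part between the legs on each component of the normalisation. We normalise the radii on $\Gamma^0$, and the functions $\Phi^0_M$, to vanish on the constant model. Then $\Phi_L^0(w)=0$.

The preimage of a core of $\Gamma^0$ contains a unique core $E$ of $\Gamma$. We use this to regard $w$ as a vector indexed by cores of $\Gamma$, with the remaining entries zero.

We claim that $r+aw\in\Pi$ for all $a\geq0$. If $w_E>0$, the corresponding ball in $\Gamma^0$ already contains all the vertices at finite distance from its core. So all the balls about $E$ are admissible, and $E$ is good. By Lemma 3.2, any good core $E'$ with $d(E,E')<\infty$ is then infinite, and disjointness in $\Gamma^0$ gives $w_E+w_{E'}\le0$. Negative entries of $w$ occur only at infinite cores, whose radii have no lower bound. This proves the claim.

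Under the collapsing map, the packing $r+aw$ stays at bounded distance from the packing $aw$. Moreover, $\log|\sigma|$ has the same eventual slope on corresponding legs. Hence, as $a\to\infty$,

$$\Phi_M(r+aw)=a\,\Phi^0_M(w)+O(1),\qquad\log\|\sigma\|_{r+aw}=a\log\|\sigma\|^0_w+O(1).\tag{3.1}$$

In the same way, the uncovered length of the bridges with a light side stays bounded, because it is zero for $w$. So $\Psi$ is bounded on the ray. It is convex and minimal at $a=0$, hence constant. Thus $r+w$ is a model in $\mathcal Z$, and Lemma 3.4 applies.

Choose a basis $e_i$ of $S_l(r)$ adapted to the filtration of the test configuration, so that the $y^{-a_i}e_i$ form a basis of $\mathcal A_l$. Then $\log\|e_i\|_w^0=-a_i$. Convexity and (3.1) give $\log\|e_i\|_{r+w}\le-a_i$. So the pull-back of $\mathcal A_l$, which is spanned by the $\pi^{-a_i}e_i$, lies in $S_l(r+w)$. The determinants agree by (3.1) and Lemma 3.4. The lattices are therefore equal. ∎

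## 4. The good moduli space is the contraction

The morphism $f$ factors as $X\to Y\to Z$. The goal of this section is the following.

**Theorem 4.1.** *The morphism $Y\to Z$ is an isomorphism.*

We write the degree of $L$ on a complete family as a sum of nonnegative terms, and then analyse when they all vanish.

### 4.1. A degree formula

Let $\mathcal C\to B$ be a family in $\mathcal E$ without nonseparating tacnodes, over a smooth projective curve. We replace $B$ by finite covers freely.

Normalise the generic fibre $C$ at its separating nodes and elliptic points, and call the connected components *blocks*. The *special points* $j$ of a block $P$ are its marked points and the preimages of these singularities. The preimages of elliptic points are called *branches*. Let $A_j$ be the type of what lies beyond $j$, and put $b_j=b_{A_j}$.

A pointed block is either stable or a *line*, meaning a $2$-pointed $\mathbb P^1$. Let $\mathcal P\to B$ be its stable model, or a trivial family for a line.

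For $z\in B$, let $\Gamma_{P,z}$ be the part of the skeleton at $z$ that comes from $P$. We use the following notation.

- $v_{j,z}$ is the point where the leg $j$ starts in the model $\mathcal P$.
- $U_{j,z}$ is the component of $\Gamma_{P,z}\setminus V$ containing the tip of that leg. It is a tree, and it extends to some signed distance $u_{j,z}$ past $v_{j,z}$. We have $u_{j,z}\le0$ unless $j$ is a branch.
- $W_z$ is the part of the bridges of $\Gamma_{P,z}$ lying in no ball and in no $U_{j,z}$.

Writing $b$ for the weight function of $M$, we set

$$\psi_j=\psi_j(\mathcal P)-\sum_zu_{j,z},\qquad\lambda_P=\lambda(\mathcal P)+\sum_z\ \sum_{E\subset\Gamma_{P,z}\text{ finite}}r_E,$$

$$\gamma_P(M)=t\,\theta(\mathcal P)-s\lambda_P+\sum_jb_j\psi_j-\sum_z\int_{W_z}b .$$

For an elliptic point $x$ of $C$, let $\lambda_x$ be the degree of $\omega_{\mathcal C/B}$ on the closure of $x$. By Lemma 1.2, taking the double polar part identifies this line bundle with $T_j(\mathcal P)(\sum_z u_{j,z}z)$, for each branch $j$ of $x$. In particular, $\lambda_x=-\psi_j$.

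**Lemma 4.2.** $\ \deg_BM=\sum_P\gamma_P(M)+\sum_x\lambda_x\,\mu_M(x)$.

*Proof.* By Proposition 1.5, both sides change in the same way when a radius changes. So we may assume that there are no finite balls and that all $u_{j,z}\le0$. Then $\mathcal C$ is glued along sections from nodal families $\mathcal P'$, whose cotangent lines have degrees $\psi_j$.

We have $\lambda=\sum\lambda(\mathcal P)+\sum\lambda_x$, and the $\delta_A$ are given by the usual normal bundle formula. The bundle $\omega^{\log}_{\mathcal C}$ pulls back to $\omega_{\mathcal P'}^{\log}$ twisted by the branches. Hence $\kappa=\sum\kappa(\mathcal P')-\sum_{\text{branches}}\psi_j$. Adding $\sum\delta_A$ gives $\theta=\sum\theta(\mathcal P)$, and the formula follows. ∎

### 4.2. The contribution of a block

Assume now that the family lies in $\mathcal X$. Coefficients are those of $L$ unless stated otherwise. Call $P$ *rooted* in the following two cases.

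- $P$ has genus one and $\lambda_P>0$. Put $\nu_P=\lambda_P(\sum_jb_j-s)$.
- $P$ has genus zero and has a branch $j_0$ with $\psi_{j_0}<0$. Put $\nu_P=\psi_{j_0}(b_{j_0}-\sum_{j\ne j_0}b_j)$.

For every other block put $\nu_P=0$.

**Proposition 4.3.**

1. *If $P$ has genus $0$, then $\psi_i+\psi_j\ge0$ for $i\neq j$. If it has genus $1$, then $\psi_j\ge\lambda_P\ge0$. If it has genus at least $2$, then $\psi_j\ge0$.*
2. *$\gamma_P(L)\ge\nu_P$.*
3. *Suppose that $P$ is stable and not rooted, and that $\gamma_P(L)=0$. Then all $u_{j,z}\le0$. Moreover $\mathcal P$ is isotrivial, except that nonseparating elliptic bridges may vary if $s=2t$.*

*Proof.* A segment of $W_z$ is a node of a curve in $\mathcal X$, so it has no light side. Proposition 2.1(3) gives the following.

$(*)$ *Suppose that one side of a segment of $W_z$ has positive genus, and the other has type $\sum_{j\in J}A_j$. Then its weight is at most $\sum_{j\in J}b_j$, both for $H$ and for $L$. For $L$ the inequality is strict if $|J|\ge2$.*

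**Genus zero.** By (0.1), $\psi_i+\psi_j=\sum_z\operatorname{dist}(U_{i,z},U_{j,z})\geq0$. In particular $\gamma_P=\nu_P=0$ for a line.

Let $j_0$ be a branch. Each point of $W_z$ lies on the segment from $U_{j_0,z}$ to $U_{j,z}$ for every $j$ beyond it. So $(*)$ gives, for $M=H$ and for $M=L$,

$$\gamma_P(M)\ge\psi_{j_0}\Big(b_{j_0}-\sum_{j\ne j_0}b_j\Big).\tag{4.1}$$

This settles the rooted case.

Suppose that $P$ is stable and not rooted. Let $\beta_{j,z}(u)$ be the total weight of the ends of the tree that extends to distance $u$ past $v_{j,z}$. Then

$$\gamma_P(M)=\gamma^{\rm st}_P(M)+\sum_{j,z}\int_0^{\max(u_{j,z},0)}\big(\beta_{j,z}(u)-b_j\big)\,du,\tag{4.2}$$

where $\gamma_P^{\rm st}$ is the value obtained when all $u_{j,z}=0$. For $M=D$ we have $\gamma_P^{\rm st}=2\kappa(\mathcal P)$, and the integrands are positive. So (2) and (3) follow once we show that $\gamma_P(H)\ge0$. For the rest of this case we use the coefficients of $H$.

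If $A_j$ is light, then $j$ is a branch, by Proposition 2.2(2), and so $\psi_j\ge0$. If some such $j$ has $b_j\ge\sum_{i\ne j}b_i$, we conclude by (4.1). Otherwise, using Proposition 2.1(3), we have $b_j\le\sum_{i\neq j}b_i$ whenever $A_j$ has positive genus.

Attach to $P$ fixed smooth tails of types $A_j$, and take a general smoothing. Every separating ball has nonnegative $H$-slope. Indeed, the slope starts nonnegative by Proposition 2.1(1), and it does not drop at the vertex of $P$. Nor does it drop at the vertex of a tail of genus zero, because such a tail corresponds to a node of $C$ and so has no light side. Hence this stable curve lies in $\mathcal E(H)$.

Now grow the ball about each light tail until it reaches the vertex of $P$. This does not change $\Phi_H$, so we obtain a curve $C'\in\mathcal E(H)$. In $C'$, each light tail has become an elliptic point of $H$-slope zero whose other branches lie on marked lines.

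Extend $C'$ over $B$, using the sets $U_{j,z}$ for the light $j$ and no other balls. The degree of $H$ on this family is nonnegative. By Lemma 4.2, it equals the right side of (4.2) with the non-light $j$ omitted. The omitted integrands are nonnegative by Proposition 2.1(3). Hence $\gamma_P(H)\ge0$.

**Genus one.** Let $T_z$ be the union of the core of $\Gamma_{P,z}$ and its ball, if there is one. By (0.1),

$$\psi_j=\lambda_P+\sum_z\operatorname{dist}(U_{j,z},T_z),\qquad\theta(\mathcal P)=0.$$

This gives (1), and $(*)$ gives (2).

Suppose that $\lambda_P=\gamma_P(L)=0$. Then there are no finite balls, and no segment from $U_{j,z}$ to the core has a second special point beyond it. If an edge leaving the core had two special points $i,j$ beyond it, its initial part would therefore lie in both $U_{i,z}$ and $U_{j,z}$. This is impossible. So all the legs start on the core and $u_{j,z}\le0$. Also $\kappa(\mathcal P)=0$, so $\mathcal P$ is isotrivial.

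**Genus at least two.** Let $N_z\subset\Gamma_{P,z}$ be the union of the cycles and the vertices of positive genus. Let $\Sigma_z$ be the smallest connected subgraph containing $N_z$. We first show that

$$\psi_j(\mathcal P)\ge\sum_z\operatorname{dist}(v_{j,z},N_z),\quad\text{equivalently}\quad\psi_j\ge\sum_z\operatorname{dist}(U_{j,z},N_z).\tag{4.3}$$

Let $\eta$ be a local section of the Hodge bundle of $\mathcal P$ at $z$, so that $\log|\eta|\le0$. Its residue along every bridge is zero. At a point outside $N_z$ where $\eta\neq0$, its reduction is thus a differential on $\mathbb P^1$ without residues, and it has a pole of order at least two. By (M2), we can move from that point with slope at least $1$ until we reach $N_z$. Hence $\log|\eta|(v_{j,z})\le-\operatorname{dist}(v_{j,z},N_z)$.

So the evaluation map from the Hodge bundle to the cotangent line at $j$ vanishes at $z$ to at least this order. That map is nonzero, since $P$ has no separating nodes. As the Hodge bundle is nef, (4.3) follows. This proves (1).

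Write $\ell$ for length. Fact 0.1, applied to the unpointed stable model, gives

$$\theta(\mathcal P)-2\lambda(\mathcal P)\ge2\sum_z\ell(\Sigma_z\setminus N_z).\tag{4.4}$$

Since $t>0$, combining (4.3) and (4.4) yields

$$
\begin{aligned}
\gamma_P(L)\ \ge\ (2t-s)\lambda_P&+\sum_z\Big[2t\,\ell(\Sigma_z\setminus N_z)-2t\sum_{E\text{ finite}} r_E-\int_{W_z\cap\Sigma_z}b\Big]\\
&+\sum_z\Big[\sum_jb_j\operatorname{dist}(U_{j,z},N_z)-\int_{W_z\setminus\Sigma_z}b\Big].
\end{aligned}
$$

The first term is nonnegative by Proposition 2.1(5). In each finite ball, choose a segment of length $r_E$ in $\Sigma_z\setminus N_z$, running from $E$ towards another component of $N_z$. These segments are disjoint from each other and from $W_z$, and $b<2t$ on $\Sigma_z\setminus N_z$. So the first bracket is nonnegative. The second is nonnegative by $(*)$. This proves (2).

Suppose that $\gamma_P(L)=0$. Then the chosen segments cover $\Sigma_z\setminus N_z$, up to finitely many points. In the same sense, each segment from $U_{j,z}$ to $N_z$ lies in $W_z\setminus\Sigma_z$, and it has no other special point beyond it.

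The path from a leg cannot reach $N_z$ through an edge of $\Sigma_z$, since that edge is covered by finite balls. As in genus one, it cannot do so through any other bounded edge. So every leg starts on $N_z$, outside the finite balls, and $u_{j,z}\le0$. The core of each finite ball then has a single outgoing edge. Hence all the separating nodes in the fibres of $\mathcal P$ belong to unmarked elliptic tails.

Equality in (4.3) and (4.4) now gives $\psi(\mathcal P)=0$ and $(10\lambda-\delta+\psi-\delta_{1,\emptyset})(\mathcal P)=0$. By Fact 0.2, only elliptic bridges vary, and they are nonseparating. If $s<2t$, then also $\lambda_P=0$. In that case there are no finite balls and $\kappa(\mathcal P)=0$, so $\mathcal P$ is isotrivial. ∎

### 4.3. Proof of Theorem 4.1

Let $B\to\mathcal X$ be a family with $\deg_BL=0$. We claim that $B\to Y$ is constant.

Consider the constant family with fibre $C$ over $\overline{k(B)}[[y]]$. Give each elliptic point $x$ the radius $\lambda_x$, and give the core of each block $P$ of genus one the radius $\lambda_P$. If $g\geq 2$ and $s=2t$, also give each nonseparating elliptic bridge the radius $1$; these balls have slope zero.

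By Proposition 4.3(1), the balls are disjoint and admissible, so they define a model $w$. By Proposition 1.5 and Lemma 1.6,

$$\Phi_L(w)-\Phi_L(0)=\sum_x\lambda_x\mu_L(x)+\sum_P\nu_P\ \ge\ 0 .$$

Lemma 4.2 now reads

$$0=\deg_BL=\big(\Phi_L(w)-\Phi_L(0)\big)+\sum_P\big(\gamma_P(L)-\nu_P\big).$$

All the terms are nonnegative, so they all vanish. In particular, the special fibre $C^w$ lies in $\mathcal Z$ and has the same image in $Y$ as $C$. It remains to show that $C^w$ is defined over $k$.

The curve $C^w$ is a tree made of lines and of the unrooted stable blocks of $C$, joined at nodes and elliptic points. If $s=2t$, the nonseparating elliptic bridges have been replaced by the tacnodal bridge, which has no moduli. By Proposition 4.3(3), all these pieces are defined over $k$.

An elliptic point identifies the tangent lines of its branches, and a line identifies the tangent line at one special point with the dual of the other. Up to the automorphisms of the lines, the gluing data therefore reduce to isomorphisms $T_i\cong T_j^{\pm1}$. There is one for each pair of branches on stable blocks joined by a chain of elliptic points and lines.

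Such a chain in $C^w$ comes from a chain in $C$ along which all $\lambda_x=0$. Indeed, $\lambda_x=0$ at both ends, and consecutive radii add up to zero. At an end $j$ we have $\psi_j=\psi_j(\mathcal P)=0$ and $u_{j,z}\le0$, so $u_{j,z}=0$ for all $z$. On each line of the chain, the sets $U_{\bullet,z}$ of its two special points are at distance zero for all $z$.

So $T_i\cong T_j^{\pm1}$ extends to an isomorphism of constant line bundles on the complete curve $B$, and it is therefore constant. This proves the claim.

Every curve in $X$ is dominated by a family $B\to\mathcal X$, by the valuative criterion. Hence $X\to Y$ is constant on the connected projective fibres of $f$. It is surjective, because it is dominant, $X$ is proper and $Y$ is separated. So $Y$ is proper and $Y\to Z$ is finite. As $Y$ is integral and $f_*\mathcal O_X=\mathcal O_Z$, this finite morphism is an isomorphism. ∎

## 5. Flips and runs of the minimal model program

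We can now prove the results stated in the introduction.

*Proof of Theorem A.* By Theorems 3.1 and 4.1, $\phi\colon\mathcal Z\to Z$ is a good moduli space.

Suppose that a partition $\alpha$ with at least six parts occurs in $\mathcal Z$. Then $\mu_L(\alpha)\le0$ and $\mu_D(\alpha)>0$, so $\mu_H(\alpha)<0$. By Proposition 2.1(4), $\alpha$ occurs in $\mathcal X$, a contradiction.

Nonseparating tacnodes require $g\ge2$, and their slope is $2t-s$. For $L$ we have $2t-s\geq0$. If $2t-s>0$, there are none in $\mathcal Z$, by Lemma 1.6. The general members of $C(\mathrm{irr})$ then have no other models in $\mathcal Z$, so they are closed points and have distinct images in $Z$. If $2t-s=0$, a ball about the bridge specialises all of them, inside $\mathcal Z$, to one curve with a nonseparating tacnode. This proves (1).

Since $\mathcal Z$ is normal and $\mathcal Z\setminus\mathcal X$ has codimension at least two, $M$ extends to $\mathcal Z$ and $\phi_*M^{\otimes l}=f_*M^{\otimes l}$. Let $\mathcal Z_M^+$ be the open substack where some section of a power of $M$, defined locally over $Z$, does not vanish. Over an affine open subset of $Z$, the nonvanishing locus of such a section is cohomologically affine. Its ring of functions is that of the corresponding chart of $X_M^+$. Hence $\mathcal Z_M^+\to X_M^+$ is a good moduli space (cf. [Alp13, Thm. 11.5]). The graded algebra is finitely generated by [Alp13, Thm. 4.16], so $X_M^+$ is projective. This proves (2).

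The class $M$ descends to $X_M^+$ by construction. Taking $M=D$ and using (1) gives (3). ∎

**Lemma 5.1.** *As $\mathcal X$ and $f$ vary, only finitely many stacks $\mathcal Z$ arise.*

*Proof.* Every curve in $\mathcal E$ is the special fibre of a general smoothing, given by a skeleton $\Gamma$ and radii $r$. It lies in $\mathcal Z$ if and only if $r$ lies in $\Pi$ and minimises $\Psi$. By convexity, this depends only on the tangent cone of $\Pi$ at $r$ and the one-sided derivatives of the $\Psi_E$.

For fixed $\mathcal X$ and $L$, these are determined by the stable graph of $\Gamma$, the inequalities of $\Pi$ that are tight at $r$, and the signs of $d(v,E)-r_E$ at the vertices $v$. There are finitely many such patterns, and $\mathcal Z$ is determined by a subset of them. ∎

*Proof of Theorem B.* On an elliptic model, $\theta$ has slope zero on every ball. So it has weight zero on every one-parameter group of automorphisms, and it descends to $X$ by [Alp13, Thm. 10.3]. It is nef on $X$, since Lemma 4.2 gives $\deg\theta=\sum\theta(\mathcal P)\geq0$.

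Put $N=D+\tau\theta$, with $\tau\ge0$. Every $N$-negative contraction of an elliptic model is then $D$-negative. By Theorem A and induction, a run of the $N$-MMP consists of elliptic models until it contracts $C(\mathrm{irr})$ or ends. All its contractions and flips up to and including that point are modular.

Such a run can be continued whenever $N$ is not nef. Indeed, $\psi$ is zero or big and nef on $\overline M_{g,n}$, so $D$ is the log canonical class of a klt pair, and the cone theorem applies [KM98]. For $\tau>0$ the same holds after adding a small ample class to $\tau\theta$.

The sequence of elliptic models is finite. Each $\mathcal Z$ determines the next model, there are finitely many $\mathcal Z$ by Lemma 5.1, and by the negativity lemma an MMP never returns to a previous model. This proves (1).

Let $g\ge2$. Smooth curves have no cores, so they are closed points of $\mathcal Z$, and every $f$ is birational. The only divisors that can miss $\mathcal X$ are the $\Delta_{1,I}$, so $2t-s$ is a well-defined linear form on $\operatorname{Pic}(X)_{\mathbb Q}$. It equals $-7$ on $D$, and it is nonnegative on the ample cone by Proposition 2.1(5). Hence $D$ is never nef on an elliptic model, and a run of the $D$-MMP must reach the contraction of $C(\mathrm{irr})$. This proves (2).

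The form $2t-s$ is nonzero, so it is strictly positive on the open ample cone. Suppose that an $N$-negative $f$ contracts $C(\mathrm{irr})$. Then the form vanishes on $L$, and so it equals $7-2\tau$ on $L-N$. This class is ample if $L$ is large enough, so $\tau<7/2$. This proves (3). ∎

**Remark 5.2.** Theorem A also shows that the steps of [CTV23] are the only possible first two steps of the $(K+\psi)$-MMP, with no appeal to the F-conjecture. Let $f$ be an extremal contraction.

If $X=\overline M_{g,n}$, then $\mathcal Z$ contains a cusp by Proposition 1.4(2). Its slope is a positive multiple of the degree of $L$ on the elliptic tail curve, so $f$ contracts that curve. If $X=\overline M^{\rm ps}_{g,n}$, then $\mathcal Z$ contains a tacnode, by Propositions 2.2(2) and 1.4(2). Its slope is the degree of $L$ on an elliptic bridge curve [CTV23, Lemma 3.8], so $f$ contracts that curve.

*Proof of Theorem C.* Since $\theta$ is nef on each model, every ray in the run is $K$-negative, and its flips with respect to $K$ and $K+4\theta$ coincide.

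All the models are $\mathbb Q$-factorial. The general point of any divisor other than $\Delta_1$ has no core, so only $\Delta_1$ is contracted. Hence $\operatorname{Pic}(X)_{\mathbb Q}$ has coordinates $t,s,b_2,\dots,b_{\lfloor g/2\rfloor}$, together with $b_1$ on the first model.

Let $\alpha=(h_1,\dots,h_5)$ be a partition of $g-1$ with all $h_i\ge2$. Then $M\mapsto\mu_M(\alpha)$ is a linear form on each $\operatorname{Pic}(X)_{\mathbb Q}$, and it equals $-1$ on $K+4\theta$. This class is nef on the last model, so the form is negative on some ample class there. By Proposition 2.1(4), $\alpha$ occurs in the last model.

Consider a step where $\alpha$ occurs in $\mathcal Z$ but not in $\mathcal X$. Proposition 2.1(4) and Lemma 1.6 give $\mu_L(\alpha)=0$. So shrinking the corresponding ball in a constant family produces another model in $\mathcal Z$. Hence the form vanishes on the hyperplane $f^*\operatorname{Pic}(Z)_{\mathbb Q}$.

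The coefficient of $s$ in the form is $-1$, so the step determines the form. It therefore determines the multiset $\{\min(h_i,g-h_i)\}$. This multiset determines $\alpha$: at most one $h_i$ exceeds $g/2$, and in that case $g-h_i$ is the largest entry and the entries add up to less than $g-1$. So different partitions need different steps. ∎
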